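\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\as{\alpha_s}
\def\apt{\alpha_{\rm pt}}
\def\mI{\mu_{\mbox{\tiny I}}}
\def\re#1{(\ref{#1})}
\def\half{{\textstyle\frac12}}
\def\Im{\mathop{\rm Im}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}
\def\beq{\begin{equation}} \def\eeq{\end{equation}}
\title{An Extremal Model for the QCD Running Coupling\\
and Sharp Bounds on Power Corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A closed-form QCD running coupling is presented which has a non-negative
spectral density and differs from the perturbative coupling only by terms
of order $e^{-\tau k/\Lambda}$. It is proved to be optimal. At one loop, no
coupling with these two properties can have $\tau>4e^{-\gamma}$, and at
given $\tau$ every such coupling lies, at all $k$, between two members of
the model family. At any loop order, the lowest possible value of $\as(0)$
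is the perturbative coupling at $k=4e^{-\gamma}\Lambda/\tau$, up to a
relative correction of order $\as^4$. Sharp bounds on the infrared moments
follow, together with an error bound for infrared matching. Renormalon
estimates are shown to fail by a factorially growing multiple of their
nominal uncertainty, even at first order in $\as$.
\end{abstract}

\section{Introduction}
Power corrections to many QCD observables can be expressed through moments
of a running coupling that is assumed to remain meaningful at low scales
\cite{DokWeb,DMW}. A model for such a coupling has to remove the Landau
singularity, and it should disturb the high-energy behaviour as little as
possible, since otherwise it generates power corrections of its own.
Successive models have made the disturbance smaller. Here we determine how
small it can be when the spectral density is non-negative, and we give the
coupling that reaches the limit.

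For $N_f$ massless flavours we write
\beq\label{ask2}
\as(k^2)=\frac{a(x)}{b_0}\;,\qquad x=\frac{k^2}{\Lambda^2}\;,\qquad
b_0=\frac{33-2N_f}{12\pi}\;.
\eeq
The perturbative coupling is $\apt=a_{\rm pt}/b_0$, with
$a_{\rm pt}=1/\ln x$ at one loop. Subtracting the pole at $x=1$ gives the
analytic coupling \cite{ShiSol},
\beq\label{ashisol}
\frac1{\ln x}+\frac1{1-x}=\int_0^\infty\frac{ds}{(x+s)(\ln^2s+\pi^2)}\;,
\eeq
which has a positive spectral density but a $1/k^2$ tail. Webber
\cite{Web98} reduced the tail to any chosen power. His preferred form,
\beq\label{aweb}
a(x)=\frac1{\ln x}+125\,\frac{1+4x}{(1-x)(4+x)^4}\;,
\eeq
has a $1/k^8$ tail, at the cost of a multiple pole on the timelike axis.
He used it to test the infrared matching scheme of Ref.~\cite{DokWeb} and
to argue that renormalon estimates conflict with a universal coupling.

Later work has gone in two directions. Ayala, Contreras and Cveti\v c
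\cite{ACC} kept the spectral density positive and reached $1/k^{10}$ by
adjusting two delta functions numerically. Couplings with this tail are in
current use \cite{AyCv26}. R\c aczka \cite{Raczka} and Cveti\v c and
Valenzuela \cite{CveVal} removed all power terms. The latter authors
started from expressions such as
\beq\label{acv}
a(x)=\frac1{\ln x}+\frac{e^{\tau(1-\sqrt x)}}{1-x}\;,
\eeq
and did not impose positivity. The spectral density of \re{acv} is in fact
non-negative for small $\tau$, though not for large $\tau$, and
$a(0)=e^\tau$ is even larger than for \re{ashisol}. One can also look for
renormalization schemes with no Landau singularity \cite{CKV}; we shall
regard the scheme as given. To our knowledge it has not been established
how large the rate $\tau$ can be, what it costs in the infrared, or which
coupling is best.

The tools needed to answer these questions come from elsewhere. The Bessel
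function ratios used below are familiar from Migdal's approximation to
current correlators \cite{Migdal} and from its five-dimensional
interpretation \cite{EKL,FalPer}, a setting in which gauge couplings also
run logarithmically \cite{AdS}. The link between exponentially close
spectral integrals and agreement on a finite interval underlies Simon's
local inverse spectral theorem \cite{Simon}. Our bounds use the
Chebyshev--Markov method of moment theory \cite{KreNud} and Krein's
extension theorem \cite{Krein}. What we add is the solution of the extremal
problem for the running coupling, its extension to higher loops, and the
consequences for power corrections.

\section{Model for the running coupling}\label{sec:model}
We ask for the following properties.
\begin{itemize}
\item A dispersion relation
\beq\label{KL}
a(x)=\int_{[0,\infty)}\frac{d\rho(s)}{x+s}\;,\qquad d\rho\ge0\;.
\eeq
Such a coupling will be called {\em positive}. We allow $a(0)=\infty$.
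\item No power corrections at all. We say that $a$ has {\em rate at least
$\tau$}, where $\tau>0$, if
\beq\label{rate}
a(x)-a_{\rm pt}(x)=O\bigl(e^{-\tau'\sqrt x}\bigr)\qquad(x\to+\infty)
\eeq
for every $\tau'<\tau$. Its {\em rate} is the supremum of such $\tau$.
Nothing is assumed about the constant in \re{rate}, or about the scale at
which this behaviour sets in.
\item An adjustable value of $a(0)$.
\end{itemize}
At one loop they are all met by
\beq\label{model}
\frac1{a(x)}=\ell_\lambda(x)\equiv\ln x+
2\,\frac{K_0(z)-\lambda zK_1(z)}{I_0(z)+\lambda zI_1(z)}\;,\qquad
z=\half\tau\sqrt x\;,
\eeq
for $0<\tau\le\tau_*$ and $0\le\lambda\le\half L_\tau$, where
\beq\label{Ltau}
\tau_*=4e^{-\gamma}=2.2458\ldots\;,\qquad L_\tau=2\ln(\tau_*/\tau)
\eeq
and $\gamma$ is Euler's constant. The simplest member of the family,
$\lambda=0$, is
\beq\label{model0}
a(x)=\frac1{\ln x+2K_0(z)/I_0(z)}\;.
\eeq

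The large-$z$ behaviour of the Bessel functions gives
$\ell_\lambda-\ln x\sim\pm2\pi e^{-\tau\sqrt x}$, with the upper sign for
$\lambda=0$ and the lower for $\lambda>0$. The rate is therefore $\tau$.

To check positivity we use a standard result (Ref.~\cite{SSV},
Theorems 6.2 and 7.3). Let $y=1/a$ be greater than zero for $x>0$, with
$y\sim\ln x$ at large $x$. Then the following are equivalent:
\begin{itemize}
\item[(i)] $a$ has the form \re{KL};
\item[(ii)] $y$ is analytic in the plane cut along $x\le0$, with
$\Im y\ge0$ for $\Im x>0$;
\item[(iii)] there is a measure $\nu\ge0$ such that
\beq\label{nurep}
y(x)=\int_{[0,\infty)}\frac{x}{x+m^2}\,d\nu(m)\;.
\eeq
\end{itemize}
The weight of $\nu$ at $m=0$ is $y(0)=1/a(0)$.

Let $\tau>0$ and $\lambda\ge0$ be arbitrary for the moment, and put
$r=\tau/2$. The series for $K_0$ reads
$K_0(z)=\half(L_\tau-\ln x)I_0(z)+S(z)$, where $S$ is entire in $z^2$ and
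$S(0)=0$. With ${\cal D}=1+\lambda z\,d/dz$, the fraction in \re{model} is
${\cal D}K_0/{\cal D}I_0$, and so
\beq\label{mero}
\ell_\lambda(x)=L_\tau+2\,\frac{{\cal D}S-\lambda I_0}{{\cal D}I_0}\;,
\qquad \ell_\lambda(0)=L_\tau-2\lambda\;.
\eeq
Thus $\ell_\lambda$ is meromorphic in $x$ and real on the real axis. Now
consider
\beq\label{ode}
(tv')'=x\,t\,v\quad(0<t\le r)\;,\qquad v(r)+\lambda rv'(r)=0\;.
\eeq
At a zero of ${\cal D}I_0$ this is solved by $v=I_0(t\sqrt x)$.
Multiplying by $\bar v$ and integrating, we find
\[
x\int_0^r t|v|^2dt=-\lambda|rv'(r)|^2-\int_0^rt|v'|^2dt\;,
\]
so all poles of $\ell_\lambda$ have $x<0$. For $\Im x>0$, Eq.~\re{ode} is
solved by
\[
v=K_0(t\sqrt x)-\half(\ell_\lambda-\ln x)\,I_0(t\sqrt x)\;.
\]
As $t\to0$ we have $v=-\ln(t/2)-\gamma-\half\ell_\lambda$ and $tv'=-1$, up
to terms of order $t^2\ln t$. Hence $\Im(\bar v\,tv')$ tends to
$-\half\Im\ell_\lambda$ at $t=0$. It vanishes at $t=r$, and its derivative
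is $t|v|^2\Im x$. Therefore
\beq\label{pick}
\Im\ell_\lambda(x)=2\Im x\int_0^rt|v|^2dt>0\;.
\eeq

In particular $\ell_\lambda$ increases along $x\ge0$, and
$\ell_\lambda(x)-\ell_\lambda(0)$ has property (ii). It follows that
$\ell_\lambda$ has the form \re{nurep}, with a measure $\nu_\lambda$ that
consists of the weight $L_\tau-2\lambda$ at $m=0$ and non-negative weights
at the positive zeros of
\beq\label{Dm}
D_\lambda(m)=J_0(rm)-\lambda rm\,J_1(rm)\;,
\eeq
this being ${\cal D}I_0$ at $x=-m^2$. The coupling \re{model} is thus
positive exactly when $\lambda\le\half L_\tau$. For $\lambda<\half L_\tau$
it is analytic at $k^2=0$, and its only singularities are simple timelike
poles with positive residues.

Table~\ref{tab} shows the coupling \re{model0} for $\tau=1$ and the values
$N_f=3$, $\Lambda=0.25$~GeV used in Ref.~\cite{Web98}. Its maximum is 0.86,
compared with 0.8 for \re{aweb} and 3.8 for \re{acv} at the same rate.
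The gain over \re{aweb} lies in positivity and in the asymptotic behaviour;
at 1--2~GeV, Eq.~\re{aweb} is somewhat closer to the perturbative curve.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|ccccccccc|}\hline
$k$ (GeV)&0&0.25&0.5&0.75&1&1.25&1.5&1.75&2\\ \hline
$\as$&0.863&0.803&0.681&0.568&0.486&0.429&0.388&0.358&0.336\\
$\apt$&--&$\infty$&1.007&0.635&0.504&0.434&0.390&0.359&0.336\\ \hline
\end{tabular}
\caption{The coupling \re{model0} for $\tau=1$, from tabulated values of
$K_0$ and $I_0$ at $z=0.5,1,\ldots,4$.}\label{tab}
\end{table}

\section{Bounds on the coupling}\label{sec:bounds}
Our main result is that the model is extremal.

{\em Let $a$ be any positive coupling with rate at least $\tau$ relative to
$a_{\rm pt}=1/\ln x$. Then
\beq\label{main}
\frac1{a(0)}\le L_\tau\;,\qquad\mbox{that is,}\qquad
\tau\le4\exp\left[-\gamma-\frac1{2b_0\as(0)}\right]\;.
\eeq
If $\lambda$ is defined by $1/a(0)=L_\tau-2\lambda$, then for all $x>0$
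\beq\label{band}
\frac1{\ell_0(x)}\;\le\;a(x)\;\le\;\frac1{\ell_\lambda(x)}\;.
\eeq}

Thus $\tau_*$ is the largest possible rate. Eq.~\re{model0} is the smallest
coupling of rate at least $\tau$, at all momenta simultaneously, and the
only one giving equality in \re{main}. Eq.~\re{model} is the largest such
coupling with a given $a(0)$.

The proof rests on a family of sum rules, which we derive at arbitrary loop
order. Write $a_{\rm pt}(x)=1/Y(\ln x)$, where
\beq\label{RG}
\frac{dY}{dL}=B(1/Y)\;,\qquad B(a)=1+c_1a+c_2a^2+\cdots\;.
\eeq
We assume that $B$ has real coefficients and is analytic at $a=0$, as it is
for any truncated or Pad\'e-improved $\beta$ function. Integration gives
$L=Y-c_1\ln Y$ plus a convergent series in $1/Y$. By Rouch\'e's theorem
this can be inverted in some half-plane $\Re L\ge L_1$. There $Y$ is
analytic, $Y=L+O(\ln|L|)$, and by \re{RG}
\beq\label{Yder}
Y'=1+O(L^{-1})\;,\qquad Y''=O(L^{-2})\;,\qquad Y'''=O(L^{-3})\;.
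\eeq
Put $\kappa=\sqrt x$ and define $G$ by
\beq\label{Gdef}
\frac{Y(2\ln\kappa)}{\kappa}=\int_0^\infty dt\,e^{-\kappa t}\,G(t)\;.
\eeq
The left-hand side is analytic and $O(\ln|\kappa|/|\kappa|)$ for large
$|\kappa|$ in $|\arg\kappa|\le3\pi/4$. The inversion contour can therefore
be bent into the left half-plane, which shows that $G$ exists, is smooth
for $t>0$, is $O(|\ln t|)$ at small $t$ and is exponentially bounded at
large $t$. At one loop, $G(t)=-2\ln t-2\gamma$.

For $y$ of the form \re{nurep}, the functions $y/\kappa^3$ and
$Y(2\ln\kappa)/\kappa^3$ are the Laplace transforms of
\beq\label{Hdef}
H(t)=\int\frac{1-\cos mt}{m^2}\,d\nu(m)\;,\qquad
H_{\rm pt}(t)=\int_0^tdt'\,(t-t')\,G(t')\;.
\eeq
The Laplace transform of a continuous, exponentially bounded function is
$O(e^{-\tau'\kappa})$ for all $\tau'<\tau$ if and only if the function
vanishes on $[0,\tau]$ (see e.g.\ Ref.~\cite{Simon}, Appendix~2). Passing
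from $a-a_{\rm pt}$ to $y-Y$ introduces only logarithmic factors. Hence
\beq\label{local}
\mbox{rate at least }\tau\quad\Longleftrightarrow\quad
H(t)=H_{\rm pt}(t)\ \mbox{ for }0\le t\le\tau\;.
\eeq

Suppose that \re{local} holds. Let $g$ be smooth, even and supported in
$(-\tau,\tau)$, and let
\[
\psi(m)=\int dt\,g(t)\cos mt=\int dt\,g''(t)\,\frac{1-\cos mt}{m^2}\;.
\]
Integrating over $\nu$, and then twice by parts in $t$, we obtain
\beq\label{sumt}
\int\psi\,d\nu=\int dt\,g''(t)H_{\rm pt}(|t|)=\int dt\,g(t)\,G(|t|)\;.
\eeq
Inserting $g(t)=(2\pi i)^{-1}\int d\kappa\,e^{-\kappa t}\psi(i\kappa)$ for
$t>0$ gives, for sufficiently large $c$,
\beq\label{sumrule}
\int\psi(m)\,d\nu(m)=\frac1{\pi i}\int_{c-i\infty}^{c+i\infty}
\frac{d\kappa}{\kappa}\,\psi(i\kappa)\,Y(2\ln\kappa)\;.
\eeq

Eq.~\re{sumrule} extends to every even entire function $\psi$ of
exponential type at most $\tau$ that is $O(1/|m|)$ in horizontal strips. We
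call such functions {\em admissible}. To see this, let $\chi$ be the cosine
transform of a smooth even function with unit integral and support in
$(-r,r)$. By the Paley--Wiener theorem, \re{sumrule} applies to
$\psi((1-\epsilon)m)\chi(\epsilon m)$. We can let $\epsilon\to0$ on both
sides by dominated convergence, because \re{nurep} at $x=M^2$ gives
$\nu((0,M])=O(\ln M)$. The sign of the weight at $m=0$ has not been used.
At one loop, therefore, for every $\tau>0$, $\lambda\ge0$ and admissible
$\psi$,
\beq\label{same}
\int\psi\,d\nu=\int\psi\,d\nu_\lambda\;.
\eeq

It remains to make three choices of $\psi$. The first is $J_0(rm)^2$, which
is non-negative, equals 1 at $m=0$, and vanishes on the rest of the support
of $\nu_0$. Thus
\beq\label{pf1}
y(0)\le\int J_0(rm)^2d\nu=\int J_0(rm)^2d\nu_0=L_\tau\;,
\eeq
which is \re{main}. Next fix $x>0$, define $\lambda\ge0$ by
$y(0)=L_\tau-2\lambda$, and take
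\begin{align}
\psi_+(m)&=\frac{x}{x+m^2}+\frac{m^2}{x+m^2}\,
\frac{J_0(rm)^2}{I_0(z)^2}\;,\\
\psi_-(m)&=\frac{x}{x+m^2}-\frac{x}{x+m^2}\,
\frac{D_\lambda(m)^2}{[I_0(z)+\lambda zI_1(z)]^2}\;.
\end{align}
The poles at $m^2=-x$ cancel. Since $J_0^2=O(1/|m|)$ and
$D_\lambda^2=O(|m|)$, both functions are admissible. The second term of
$\psi_+$ is non-negative and vanishes on the support of $\nu_0$, so
\[
y(x)\le\int\psi_+\,d\nu=\int\psi_+\,d\nu_0=\ell_0(x)\;.
\]
For $\psi_-$ we note that $\nu$ and $\nu_\lambda$ have the same weight at
$m=0$, and that $D_\lambda$ vanishes on the rest of the support of
$\nu_\lambda$. Eq.~\re{same} then becomes
\[
y(x)-\ell_\lambda(x)=\int_{m>0}\frac{x}{x+m^2}\,
\frac{D_\lambda(m)^2\,d\nu(m)}{[I_0(z)+\lambda zI_1(z)]^2}\;\ge\;0\;.
\]
This completes the proof of \re{band}.

Since $K_0<K_1$ and $I_0>I_1$, Eqs.~\re{model} and \re{band} imply
\beq\label{uniform}
\left|\frac1{a(x)}-\ln x\right|\le\frac{2K_1(z)}{I_1(z)}
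\qquad\mbox{for all }x>0\;.
\eeq
Positivity has turned the purely asymptotic condition \re{rate} into a
bound at every momentum, with no unknown constant.

\section{Higher loops}\label{sec:loops}
We now take a general $\beta$ function \re{RG} with $c_1>0$, which is the
case for $N_f\le8$. The bound \re{main} survives almost unchanged.

{\em Positive couplings of rate at least $\tau$ exist for all sufficiently
small $\tau$. As $\tau\to0$, the lowest value of $\as(0)$ among them is
\beq\label{allloop}
\min\as(0)=\apt(\mu^2)\left[1+O\bigl(\apt^4(\mu^2)\bigr)\right]\;,\qquad
\mu=4e^{-\gamma}\Lambda/\tau\;.
\eeq}

Equivalently, $\max 1/a(0)=Y(L_\tau)+O(L_\tau^{-3})$. We first show that no
coupling does better. The sum rule for $\psi=J_0(rm)^2$ gives
\beq\label{avg}
\frac1{a(0)}\le\bigl\langle Y(L_\tau+u)\bigr\rangle\;,\qquad
\langle f\rangle\equiv\frac1{\pi i}\int\frac{d\kappa}\kappa\,
I_0(r\kappa)^2f\;,
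\eeq
where $u=2\ln\kappa-L_\tau$. We integrate along $\Re\kappa=\tau_*/\tau$, on
which $\Re u\ge0$. After rescaling $\kappa$, the averages of powers of $u$
are absolutely convergent integrals independent of $\tau$. To find them,
take $0<\sigma<\half$, move the contour to the imaginary axis and use the
Weber--Schafheitlin integral \cite{Watson}:
\beq
\langle e^{\sigma u}\rangle
=e^{-\sigma L_\tau}\,\frac{2\sin\pi\sigma}{\pi}
\int_0^\infty dm\,m^{2\sigma-1}J_0(rm)^2
=e^{2\gamma\sigma}\frac{\Gamma(1-2\sigma)}{\Gamma(1-\sigma)^4}\;.
\eeq
Both ends of this equation are analytic for $\Re\sigma<\half$, and the
expansion at $\sigma=0$ is $1+\frac43\zeta(3)\sigma^3+\cdots$. Thus
$\langle1\rangle=1$ and $\langle u\rangle=\langle u^2\rangle=0$. By
\re{Yder}, the remainder after expanding $Y(L_\tau+u)$ to second order is
$O(|u|^3/L_\tau^3)$. Hence $1/a(0)\le Y(L_\tau)+O(L_\tau^{-3})$.

To reach this value, consider first the Pad\'e form
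$B(a)=1+c_1a/(1-c_2a/c_1)$ of Refs.~\cite{GGK,ACC}. It is the exact 2-loop
function when $c_2=0$, and it can reproduce any 3-loop coefficient. The
solution of \re{RG}, which we call $P(L)$ in this case, is
\beq\label{Pdef}
P=w+c_2/c_1\;,\qquad L-L_b=w-c_1\ln(1+w/c_1)\;,
\eeq
where $L_b$ is a constant and $w>0$ for $L>L_b$. Writing
$1+w/c_1=\xi e^{i\theta}$, we have $\Im L=c_1(\xi\sin\theta-\theta)$. In
the region $0<\theta<\pi$, $\xi>\theta/\sin\theta$, this is greater than
zero and $dL/dw\neq0$. On the boundary $\Im L=0$, and $L\to\infty$ as
$w\to\infty$. The map from this region to the upper half $L$-plane is
therefore proper and unbranched, and hence a bijection. So $P$ continues to
the whole upper half-plane, with $\Im P>0$. By \re{pick} and property (ii),
\beq\label{model2}
a(x)=\frac1{P(\ell_0(x))}
\eeq
is a positive coupling of rate $\tau$ whenever $L_\tau>L_b$ and
$P(L_\tau)>0$, that is, whenever $\mu$ lies above the Landau singularity.
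It has $\as(0)=\apt(\mu^2)$ exactly.

For a general $\beta$ function, $Y$ can have complex singularities. We
avoid them with a second modified logarithm,\footnote{An exponential
integral, with argument proportional to $x$ in place of $\sqrt x$, was used
to remove the Landau pole in Ref.~\cite{E1}.}
\beq\label{elltilde}
\tilde\ell(x)=\ln x+2E_1(\tau\kappa)
=\tilde L+2\int_0^\tau\frac{dt}t\left(1-e^{-\kappa t}\right)\;,\qquad
\tilde L=L_\tau-4\ln2\;.
\eeq
The second form shows that $\Re\tilde\ell\ge\tilde L$ in the cut plane. In
the quadrant $0\le\arg\kappa\le\pi/2$, the harmonic function
$\Im\tilde\ell$ is bounded, vanishes on the real axis and equals
$2\,{\rm Si}(\tau m)\ge0$ at $\kappa=im$. So $\Im\tilde\ell\ge0$ for
$\Im x>0$.

Now take $P$ with the same $c_1$ and $c_2$ as $Y$. The inverse functions of
$Y$ and $P$ have derivatives that differ by $O(Y^{-3})$, so $L_b$ can be
chosen to make $Y-P=O(L^{-2})$. Then \re{RG} gives $|Y'-P'|\le C/|L|^3$ and
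$\Re P'\ge\half$ for $\Re L$ large. For small $\tau$, put
$\eta=2C/\tilde L^3<1$ and $W=Y-(1-\eta)P$. In the half-plane
$\Re L\ge\tilde L$ we have
\[
\Re W'=\Re(Y'-P')+\eta\Re P'\ge0\;,\qquad |W'|=O(L_\tau^{-3})\;.
\]
Integrating upwards from the real axis, we see that $\Im W\ge0$ for
$\Im L\ge0$ in this half-plane. Consequently
\beq\label{modelN}
\frac1{a(x)}=(1-\eta)\,P(\ell_0(x))+W(\tilde\ell(x))
\eeq
has property (ii). It differs from $Y(\ln x)$ by $O(e^{-\tau\kappa})$, and
it increases along $x\ge0$ from the value
\[
\frac1{a(0)}=Y(L_\tau)-\bigl[W(L_\tau)-W(\tilde L)\bigr]
=Y(L_\tau)+O(L_\tau^{-3})>0\;.
\]
This proves \re{allloop}.

When $\tau$ is not small there is still an exact criterion.

{\em A positive coupling with rate at least $\tau$ and $1/a(0)\ge y_0\ge0$
exists if and only if
\beq\label{crit}
\iint dt\,dt'\,\bigl[G(|t-t'|)-y_0\bigr]\,\phi(t)\phi(t')\ge0
\eeq
for all real smooth $\phi$ supported in $(-\tau/2,\tau/2)$.}

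Necessity follows from \re{sumt}, with $g$ the autocorrelation of $\phi$,
because then $\psi\ge0$ and $\psi(0)=(\int\phi)^2$. For sufficiency we use
Krein's theorem \cite{Krein}: a continuous positive-definite function on an
interval $(-T,T)$ is the restriction of the Fourier transform of a finite
non-negative measure. Convolve $G(|t|)-y_0$ twice with a smooth, even,
non-negative function of unit integral supported in $(-\epsilon,\epsilon)$.
By \re{crit} the result $G_\epsilon$ is positive definite for
$|t|<\tau-2\epsilon$, so it equals $\int\cos mt\,d\nu_\epsilon(m)$ there,
with $\nu_\epsilon\ge0$.

Let $H_\epsilon$ be defined from $\nu_\epsilon$ as in \re{Hdef}. It is the
second integral of $G_\epsilon$, so it tends to $H_{\rm pt}-\half y_0t^2$
on $[0,\tau)$. Since $G$ is locally integrable, $H_\epsilon(t)\le C't$ for
$t\le\tau/2$, uniformly in small $\epsilon$. Using $1-\cos s\ge s^2/3$ for
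$|s|\le1$, we find
\beq\label{helly}
\nu_\epsilon([0,M])\le3M^2H_\epsilon(1/M)\le3C'M\qquad(M\ge2/\tau)\;.
\eeq
By Helly's theorem a subsequence of the $\nu_\epsilon$ converges, and
\re{helly} controls the tail of the integral \re{Hdef} uniformly. Adding
the weight $y_0$ at $m=0$ to the limit gives a measure satisfying
\re{local}, as required.

The criterion shows that the minimum in \re{allloop} is attained. There is
also a finite maximum rate whenever $a_{\rm pt}$ has a Landau singularity.
Otherwise the same compactness argument, applied as $\tau\to\infty$, would
give $H=H_{\rm pt}$ for all $t$, and $a_{\rm pt}$ would itself be positive.
At one loop \re{crit} is a statement about logarithmic energy, and the
factor 4 in $\tau_*$ arises because the logarithmic capacity of an interval
is a quarter of its length. From now on we work at one loop, as in
Ref.~\cite{Web98}.

\section{Power corrections}
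Following Refs.~\cite{DokUra,Web98}, we represent an observable of order
$\as^q$ with a $1/Q^p$ correction by
\beq\label{Fpq}
F_{p,q}(Q)=\frac p{Q^p}\int_0^Q dk\,k^{p-1}\left[\as(k^2)\right]^q\;,
\eeq
with $p$ and $q$ positive integers. Let $F^{[\lambda]}_{p,q}$ be its value
for the model \re{model}. By \re{band}, every positive coupling with rate
at least $\tau$ and $1/a(0)=L_\tau-2\lambda$ satisfies
\beq\label{Fband}
F^{[0]}_{p,q}(Q)\le F_{p,q}(Q)\le F^{[\lambda]}_{p,q}(Q)
\eeq
for all $p$, $q$ and $Q$. The lower bound is the best possible given
$\tau$, and the upper bound is the best possible given $\tau$ and $a(0)$.
In particular, a measured moment places an upper limit on the rate.

As an illustration, Simpson's rule applied by hand to Table~\ref{tab} gives
\beq
F^{[0]}_{1,1}\simeq0.54\;,\qquad F^{[0]}_{2,1}\simeq0.44\;,\qquad
F^{[0]}_{1,2}\simeq0.32
\eeq
at $Q=2$~GeV. The values for the model \re{aweb} are 0.511, 0.450 and
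0.283, and the data discussed in Ref.~\cite{Web98} suggest about 0.5 for
the first two. The extremal coupling thus has moments of a realistic size,
with one parameter besides $\Lambda$ in place of three.

In the infrared matching scheme \cite{DokWeb}, the moment at a scale
$\mI>\Lambda$ is taken as input, and for $Q>\mI$ one uses
\beq\label{match}
F^{(N,{\rm match})}_{p,q}(Q)=\left(\frac{\mI}Q\right)^pF_{p,q}(\mI)
+\frac p{Q^p}\int_{\mI}^Qdk\,k^{p-1}\left[\apt(k^2)\right]^q_N\;.
\eeq
Here the subscript denotes expansion in $\apt(Q^2)$ to $N$ orders beyond
the leading one. This is a binomial series in
$\ln(Q/k)/\ln(Q/\Lambda)\le\ln(Q/\mI)/\ln(Q/\Lambda)<1$, so it converges
uniformly in $k$. Since $K_1/I_1$ is decreasing, \re{uniform} gives
$|\apt/\as-1|\le\varepsilon$ for all $k\ge\mI$, where
\beq
\varepsilon=\frac{K_1(z_{\mbox{\tiny I}})}
{I_1(z_{\mbox{\tiny I}})\ln(\mI/\Lambda)}\;,\qquad
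z_{\mbox{\tiny I}}=\frac{\tau\mI}{2\Lambda}\;.
\eeq
Therefore
\beq\label{matcherr}
\left|F^{(\infty,{\rm match})}_{p,q}(Q)-F_{p,q}(Q)\right|
\le\left[(1+\varepsilon)^q-1\right]F_{p,q}(Q)\;.
\eeq
For $\tau=1$, $\Lambda=0.25$~GeV and $\mI=2$~GeV one has
$\varepsilon\simeq6\times10^{-4}$. The accuracy of matching at high orders,
seen in Ref.~\cite{Web98} for one model, is thus guaranteed for every
positive coupling of this rate, uniformly in $p$ and $Q$.

\section{Renormalons}
The renormalon estimate of $F_{p,q}$ is the principal-value Borel sum of
its expansion in $\apt(Q^2)$. With $X=Q^2/\Lambda^2$ it can be written as
\beq\label{Fren}
F^{({\rm ren})}_{p,q}(Q)=\frac{p\,X^{-p/2}}{2b_0^q}\,
\Re\int_{-\infty}^{\ln X}\frac{dL}{L^q}\,e^{pL/2}\;,
\eeq
where the path passes above $L=0$. Integrating by parts $q-1$ times gives
the expression in terms of the exponential integral quoted in
Ref.~\cite{Web98}. The usual uncertainty is the residue,
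\beq\label{dFren}
\delta F^{({\rm ren})}_{p,q}(Q)=\left(\frac p{2b_0}\right)^q
\frac{X^{-p/2}}{(q-1)!}\;.
\eeq
It was shown in Ref.~\cite{Web98} that \re{Fren} amounts to cutting off the
perturbative coupling at a scale depending on $p$ and $q$. For the model
\re{aweb} the estimate was found to fall short when $q>1$, but to be
adequate when $q=1$. We can now make the comparison exact for a whole class
of couplings.

Take any positive coupling with rate $\tau>0$ and finite $a(0)$. As it has
no power corrections of its own, the error of the renormalon estimate, in
units of the uncertainty, has a limit for every $p$ and $q$:
\begin{align}
R_{p,q}&\equiv\lim_{Q\to\infty}
\frac{F_{p,q}-F^{({\rm ren})}_{p,q}}{\delta F^{({\rm ren})}_{p,q}}
\nonumber\\
&=(q-1)!\left(\frac2p\right)^{q-1}\Re\int_{-\infty}^\infty dL\,e^{pL/2}
\left([a(e^L)]^q-L^{-q}\right)\;.\label{Rpq}
\end{align}
A reliable estimate would have $R_{p,q}$ of order one. Instead,
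\beq\label{growth}
\lim_{q\to\infty}\left(\frac{R_{p,q}}{q!}\right)^{1/q}=\frac{2a(0)}p\;,
\qquad
\limsup_{p\to\infty}\left(\frac{|R_{p,1}|}{p!}\right)^{1/p}=\frac1\tau\;.
\eeq

For the first relation, choose $L_2$ so large that $2/L_2<a(0)$ and
$a(e^L)\le2/L$ for $L\ge L_2$. In that range
$|a^q-L^{-q}|\le q(2/L_2)^{q-1}|a-1/L|$, so it contributes
$O(q(2/L_2)^q)$ to the integral in \re{Rpq}. The term $L^{-q}$ can be
integrated from $-\infty$ to $L_2$ along a path with $|L|\ge L_2$, giving
$O(L_2^{-q})$. What remains is $\int_{-\infty}^{L_2}dL\,e^{pL/2}a^q$. Its
$q$th root tends to $\sup a=a(0)$, so it dominates and gives the stated
limit.

For the second relation, let $\Delta(\kappa)=a(\kappa^2)-1/\ln\kappa^2$, so
that $R_{p,1}$ is the principal value of
$2\int_0^\infty d\kappa\,\kappa^{p-1}\Delta$. The range $\kappa<2$
contributes $O(p\,2^p)$ and can be ignored. From \re{ashisol} and \re{KL},
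by the same transformation as in \re{Hdef}, $\Delta/\kappa$ is the Laplace
transform of a continuous function $h(t)=O(e^t)$; the Landau pole supplies
the term $1-\cosh t$. Since the rate is exactly $\tau$, $h$ vanishes on
$[0,\tau]$ but on no longer interval starting at zero. For $\Re w<\tau$,
\beq
\Phi(w)\equiv\int_2^\infty\frac{d\kappa}\kappa\,e^{w\kappa}\Delta(\kappa)
=\int_\tau^\infty dt\,\frac{e^{-2(t-w)}}{t-w}\,h(t)\;.
\eeq
The right-hand side is analytic off $[\tau,\infty)$ and has discontinuity
$2\pi i\,h$ there, so its Taylor series at $w=0$ has radius of convergence
exactly $\tau$. The Taylor coefficients are
$\int_2^\infty d\kappa\,\kappa^{p-1}\Delta/p!$, and the Cauchy--Hadamard
formula gives the result.

The agreement at $q=1$ therefore cannot persist to all powers $p$.
Moreover, combining \re{growth} with \re{main}, we have
\beq
\limsup_{p\to\infty}\left(\frac{|R_{p,1}|}{p!}\right)^{1/p}
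\ge\frac14\exp\left[\gamma+\frac1{2b_0\as(0)}\right]\;,
\eeq
with equality only for the coupling \re{model0}.

\section{Conclusions}
A running coupling with a non-negative spectral density can approach the
perturbative one exponentially fast, but the Landau singularity limits the
rate. At one loop the limit is $e^{-\tau_*k/\Lambda}$ with
$\tau_*=4e^{-\gamma}$, and Eq.~\re{main} gives the exact trade-off between
the rate and the infrared value. The model \re{model} attains these limits
and encloses every other such coupling. It therefore yields sharp bounds on
the moments that govern power corrections, and the error bound
\re{matcherr} for infrared matching. For the same class of couplings, the
error of the renormalon estimate grows factorially, relative to its nominal
uncertainty, both with the order in $\as$ and with the power of $1/Q$.

Beyond one loop, Eqs.~\re{model2} and \re{modelN} provide explicit positive
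couplings with no power corrections. Their infrared values are optimal up
to relative order $\as^4$ at small $\tau$. The exact optimum at finite
$\tau$ is fixed by the criterion \re{crit}, which we have solved in closed
form only at one loop. For applications, Eq.~\re{model2} requires just the
replacement of $\ln x$ by $\ell_0(x)$ in the known 2- or 3-loop solution.
Flavour thresholds and a fit to data have not been considered.

Positivity itself is a hypothesis about the effective coupling, shared with
Refs.~\cite{ShiSol,ACC}, and has not been derived from QCD. It cannot be
dropped from the bounds, since \re{acv} achieves any rate without it, and
it excludes couplings that decrease towards $k=0$. Conversely, at one loop,
any analytic coupling whose rate exceeds the limit \re{main} must have
negative spectral weight somewhere, or fail to satisfy a dispersion
relation of the form \re{KL}.

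\end{document}
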